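# Delaunay tessellations and the sharp covering radius bound for closed hyperbolic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeBlois showed that a genus-two surface with nearly maximal injectivity radius at a point has a centered Delaunay tessellation, and deduced a bound on its covering radius. For every genus, we determine the exact maximum of the covering radius over the whole range of injectivity radii for which it is finite, together with all extremal surfaces. These come from four families, and the extremal family changes at least four times. We also extend the centeredness theorem to a sequence of sharp thresholds for the number of non-centered edges.

## 1. Introduction

Let $F$ be a closed orientable hyperbolic surface of genus $g\ge2$, and let $x\in F$. Write $\operatorname{inj}(F,x)$ for the injectivity radius at $x$, and $\operatorname{cov}(F,x)=\max_y d(x,y)$ for the covering radius. A Delaunay edge is *centered* if it meets the interior of its dual Voronoi edge.

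For $r>0$ put
$$\alpha=2\arcsin\frac1{2\cosh r},\qquad \beta=\arcsin\frac1{\cosh r}.$$
Let $\triangle=\pi-3\alpha$ and $\square$ be the areas of the regular triangle and quadrilateral of side $2r$. Define $\rho_m$ (for $0\le m\le 2g-1$) and $r_*$ as the respective solutions of
$$(4g-2-2m)\,\triangle+m\,\square=4\pi(g-1),\qquad (12g-12)\alpha+4\beta=2\pi .$$
In genus two, $\rho_0\approx1.7191$, $\rho_1\approx1.7006$ and $r_*\approx1.599$.

### Previous results

* Bavard [Ba] proved the sharp bound $\operatorname{inj}(F,x)\le\rho_0$. See [D2, DR] for cusps and boundary, and [D5, Ge] for local maxima.
* DeBlois [D1] treated $g=2$ and $r=\operatorname{inj}(F,x)\ge\rho_1$. He proved that all Delaunay edges are centered, and that the tessellation is a triangulation unless $r=\rho_1$ and it has one regular quadrilateral. He deduced $\sinh\operatorname{cov}(F,x)\le\sqrt2\sinh r$. His proof identifies the maximal covering radius on $[\rho_1,\rho_0]$.
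* DeBlois [D2] proved that the surfaces having injectivity radius at least $r$ somewhere form a compact subset of moduli space if and only if $r>r_*$. The proof uses geometric limits and gives no covering radius estimate.
* By [D2, Theorem 3.31], a "centered dual" cell with $k\ge4$ sides of length at least $2r$ has area at least $(k-2)\square/2$. Stronger bounds, computed by enumerating trees, are in [D4].

I know of no determination of the maximal covering radius on an interval of radii beyond that of [D1].

### New results

Define the *defect* $D$ of a Delaunay tessellation to be the number of non-centered edges plus $\sum_P(n_P-3)$, where the face $P$ has $n_P$ sides. Thus $D=0$ means a triangulation with all edges centered.

**Theorem A.** *(a) Let $\mathcal S$ be a nonempty finite subset of a closed hyperbolic surface $F$. Suppose every nonconstant geodesic arc with endpoints in $\mathcal S$ has length at least $2r$. With $N=2|\mathcal S|-2\chi(F)$,*
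$$\operatorname{area}F\ \ge\ N\triangle+D\,(\square-2\triangle),\qquad\text{and}\quad \square-2\triangle>0 .$$
*Equality holds exactly when all faces are regular triangles or quadrilaterals of side $2r$.*

*(b) Let $F$ be orientable of genus $g$, let $\mathcal S=\{x\}$, and let $1\le m\le 2g-1$. If $\operatorname{inj}(F,x)\ge\rho_m$, then $D<m$, unless the tessellation consists of $m$ regular quadrilaterals and $4g-2-2m$ regular triangles of side $2\rho_m$. This exception occurs. There are also Delaunay triangulations with $m$ non-centered edges and $\operatorname{inj}(F,x)$ arbitrarily close to $\rho_m$.*

The case $g=2$, $m=1$ is the main theorem of [D1]. The case $m=1$ in any genus also follows quickly from [D2, Theorem 3.31], but that estimate is too weak for $m\ge2$.

For the main result, fix $r$ and parametrize a radius $J$ by $\theta\in(0,\pi/3]$:
$$\sinh J=\frac{\sinh r}{\sin\theta}.\tag{1}$$
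Consider the following *tiles*. Each is built on an $n$-gon inscribed in a circle of radius $J$.

* $\mathsf A_n$, for $n\ge3$ and $\frac\pi{n+1}\le\theta\le\frac\pi n$. The $n$-gon has $n-1$ sides of length $2r$. A triangle with sides $\ell,2r,2r$, the *cap*, is attached to its remaining side, of length $\ell$.
* $\mathsf B_n$, for $n\ge4$ and $0<\theta\le\frac\pi n$. The $n$-gon has $n-2$ sides of length $2r$. Its other two sides are nonadjacent, have the same length $\ell$, and are glued together to form an annulus.

The *excess* of a tile is its area minus $(n-1)\triangle$ for $\mathsf A_n$, or minus $(n-2)\triangle$ for $\mathsf B_n$. Put $\gamma(\phi)=\arctan(\cot\phi/\cosh J)$. By §2 the excesses are
$$
\begin{aligned}
A_n(\theta)&=(n-1)\bigl(3\alpha-2\gamma(\theta)\bigr)-2\gamma(\phi)+H-\pi, &\phi&=\pi-(n-1)\theta,\\
B_n(\theta)&=(n-2)\bigl(3\alpha-2\gamma(\theta)\bigr)-4\gamma(\phi), &\phi&=\tfrac12\bigl(\pi-(n-2)\theta\bigr).
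\end{aligned}\tag{2}
$$
Here $\sinh(\ell/2)=\sinh J\sin\phi$, and the area of the cap is
$$H=2\arccos\frac{2\cosh^2r+\sinh^2(\ell/2)}{2\cosh^2r\,\cosh(\ell/2)}.$$
Let $e_r(\theta)$ be the least of those among $A_3,A_4,B_4,B_5$ that are defined at $\theta$.

**Theorem B.** *Let $g\ge2$ and $r_*<r\le\rho_0$. The equation*
$$e_r(\theta)=(12g-6)\alpha-2\pi$$
*has a unique solution $\theta_g(r)$. The maximum $M_g(r)$ of $\operatorname{cov}(F,x)$ over all genus-$g$ pairs with $\operatorname{inj}(F,x)\ge r$ exists, and*
$$\sinh M_g(r)=\frac{\sinh r}{\sin\theta_g(r)} .$$
*The extremal pairs are exactly those glued, with $x$ as the only vertex, from equilateral triangles of side $2r$ and one tile $\mathsf A_3$, $\mathsf A_4$, $\mathsf B_4$ or $\mathsf B_5$ that realizes $e_r$ at $\theta_g(r)$. They are finite in number and have $\operatorname{inj}(F,x)=r$. For $r\le r_*$ the covering radius is unbounded.*

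**Corollary C.** *Let $r_5$ be the value of $r$ at which a regular pentagon and $4g-5$ regular triangles of side $2r$ have total area $4\pi(g-1)$. Then $r_*<r_5<\rho_1$, and:*

1. *On $[\rho_1,\rho_0]$ the extremal tile is $\mathsf A_3$. The inequality $\sinh M_g(r)\le\sqrt2\sinh r$ holds if and only if $r\ge\rho_1$.*
2. *Just below $\rho_1$ the extremal tile is $\mathsf B_4$.*
3. *Just above $r_5$ it is $\mathsf A_4$, and just below $r_5$ it is $\mathsf B_5$.*
4. *Near $r_*$ it is $\mathsf B_4$ again. With $\omega=3(g-1)\alpha$,*
$$\sinh^2M_g(r)=\sinh^2r+\frac{\sin^2\omega}{\tanh^2r-\sin^2\omega}$$
*whenever $r>r_*$ and the right side is at least $4\sinh^2r$. In particular $M_g(r)=\frac12\log\frac1{r-r_*}+O_g(1)$ as $r\downarrow r_*$.*

We prove Theorem B by minimizing area among cone surfaces. The idea of deforming through cone surfaces is credited to Agol in [D5], and our two first-order moves are adapted from that paper. The main new ingredient is a concavity lemma, which forces a minimizer to have at most one edge longer than $2r$. Theorem A combines the trees of [D1] with an integral formula for area.

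## 2. Cyclic polygons

Consider a convex polygon inscribed in a circle of radius $J$, with side lengths $\ell_i$. The *half-angle* $\phi_i\in(0,\pi)$ of a side is half the central angle of the arc it cuts off. Let $h_i$ be the signed distance from the side to the center, positive towards the polygon. Right-triangle trigonometry gives $\sum\phi_i=\pi$ and
$$\sinh\tfrac{\ell_i}2=\sinh J\sin\phi_i,\qquad \tanh h_i=\tanh J\cos\phi_i,\qquad \sinh h_i=\tanh\tfrac{\ell_i}2\cot\phi_i.\tag{3}$$
The signed angle between a side and the radius to one of its endpoints is $\gamma(\phi_i)$. It satisfies $\sin\gamma(\phi_i)=\cos\phi_i/\cosh(\ell_i/2)$, and
$$\operatorname{area}=(n-2)\pi-2\sum\gamma(\phi_i).\tag{4}$$
The polygon is *centered* if all $\phi_i<\pi/2$. For a triangle, the $\phi_i$ are the angles of the Euclidean triangle with sides $\sinh(\ell_i/2)$.

A diagonal is always longer than the shortest side. Indeed, the smaller arc it cuts off contains at least two sides.

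**Lemma 1.** *A cyclic $n$-gon is determined by its side lengths, which range over an open subset of $\mathbb R^n$, and it depends smoothly on them. Moreover:*

*(a) $\partial\operatorname{area}/\partial\ell_i=\tanh h_i/\cosh(\ell_i/2)$.*

*(b) $\partial J/\partial\ell_i>0$ if $\phi_j<\pi/2$ for all $j\ne i$, and $\partial J/\partial\ell_i\le0$ otherwise.*

*(c) $\partial\phi_i/\partial\ell_i>0$.*

*Proof.* Everything except (c) is [D3, Propositions 1.8, 1.14 and 2.3], in our notation. In the first case of (b), the other half-angles have negative derivative by (3), so $\phi_i$ has positive derivative. In the second case $\phi_i<\pi/2$, and (c) follows from the first equation in (3). ∎

Suppose cyclic polygons are glued along an edge whose two half-angles are $\phi,\phi'$. Call the edge *strict* if $\phi+\phi'<\pi$, or equivalently $h+h'>0$. Call it *flat* if $\phi+\phi'=\pi$. Lemma 1(a) and (3) give two facts about a strict edge.

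* **(S1)** The total area has positive derivative with respect to the length of the edge.
* **(S2)** If $\phi\ge\pi/2$, then $\sin\phi'<\sin\phi$, so $J'>J$.

In particular, if all edges are strict, every face of maximal radius is centered.

The next lemma is standard.

**Lemma 2.** *A decomposition of a closed hyperbolic surface into cyclic polygons is the Delaunay tessellation of its vertex set if and only if all edges are strict. In that case an edge is centered if and only if both its half-angles are acute. If $x$ is the only vertex, then $\operatorname{inj}(F,x)$ is half the shortest edge length and $\operatorname{cov}(F,x)$ is the largest radius of a face.*

*Proof.* In a Delaunay tessellation, the dual Voronoi edge joins the two centers and has length $h+h'>0$. It crosses the Delaunay edge at an interior point exactly when $h,h'>0$.

Conversely, suppose all edges are strict, and lift to $\mathbb H^2$. For a face $P$ with center $v_P$, put $L_P(z)=\cosh d(z,v_P)/\cosh J_P$. For adjacent faces $P,P'$,
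$$L_P(z)-L_{P'}(z)=\frac{(\tanh h+\tanh h')\sinh t}{\cosh(\ell/2)},$$
where $t$ is the signed distance from the line of their common edge to $z$, positive towards $P'$. Let $z$ be a vertex not on $P$, and follow a generic segment from the interior of $P$ to $z$. The values $L_Q(z)$ strictly decrease along the faces $Q$ crossed, and end at $1$. So $z$ lies outside the circumdisk of $P$, which is the Delaunay condition.

A disk whose diameter is a lift of a shortest loop contains no other lift of $x$, so that loop is an edge. Finally, the distance to a lift of $x$ is maximized over its Voronoi cell at a vertex. ∎

Any one-vertex gluing of genus $g$ has area $(4g-2)\pi-\Omega$, where $\Omega$ is the total angle at the vertex. It is therefore a smooth hyperbolic surface exactly when its area is $4\pi(g-1)$.

## 3. Proof of Theorem A

**An integral formula.** Put
$$u_\ell(t)=\arcsin\min\Bigl\{1,\frac{\sinh(\ell/2)}{\sinh t}\Bigr\},\qquad d\lambda=\frac{2\sinh t}{\cosh^2t}\,dt .$$
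For $J\ge\ell/2$ and $\phi=u_\ell(J)$,
$$\int_0^Ju_\ell\,d\lambda=\pi-\frac{2\phi}{\cosh J}-2\gamma(\phi).$$
Indeed, both sides agree at $J=\ell/2$. They have the same derivative in $J$, because at fixed $\ell$ we have $d\phi/dJ=-\tan\phi\coth J$ and $d\gamma/dJ=\tan\phi/\sinh J$.

The identity remains true if $u_\ell$ and $\phi$ are replaced by $\pi-u_\ell$ and $\pi-\phi$. For a cyclic polygon $P$ of radius $J_P$, set $\phi_i(t)=u_{\ell_i}(t)$ if $\phi_i<\pi/2$, and $\phi_i(t)=\pi-u_{\ell_i}(t)$ otherwise. Summing over the sides and using (4) gives
$$\operatorname{area}P=\int_0^{J_P}\Bigl(\sum_i\phi_i(t)-\pi\Bigr)d\lambda.\tag{5}$$

Write $u=u_{2r}$, and define $t_n$ by $u(t_n)=\pi/n$. Then
$$\triangle=\int_0^{t_3}(3u-\pi)\,d\lambda,\qquad \square=\int_0^{t_4}(4u-\pi)\,d\lambda .$$
Since $u\le\pi/2$, we get $\square>2\triangle$. Since $3u<\pi$ on $(t_3,t_4)$, we also get
$$\int_0^{t_4}u\,d\lambda>\square-\triangle.\tag{6}$$

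**Part (a).** A non-centered face has exactly one half-angle that is at least $\pi/2$. Call the face across that side its *parent*. By (S2), a parent has larger radius than its child. So the faces form a forest with centered roots, whose links are the non-centered edges.

For a tree $T$, let $k$ be the number of its *outer* sides, meaning sides of its faces that are not links of $T$. Counting sides and using Euler's formula gives
$$\sum_T(k-2)=N,\qquad\sum_T(k-3)=D .$$
It therefore suffices to prove
$$\operatorname{area}T\ge(k-2)\triangle+(k-3)(\square-2\triangle)=\square+(k-4)(\square-\triangle).\tag{7}$$

Let $J$ be the radius of the root. For $t<J$, the faces of $T$ with radius greater than $t$ form a subtree. Let $\Phi(t)$ be the sum of $u_\ell(t)$ over the outer sides of this subtree. In (5), the two sides of a link contribute $\pi$ together, so
$$\operatorname{area}T=\int_0^J(\Phi-\pi)\,d\lambda .$$
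When $t$ passes the radius of a non-root face, that face is a leaf of the subtree. Its removal does not change $\Phi$, because its half-angles sum to $\pi$. Hence $\Phi$ is continuous and nonincreasing. Near $J$ it strictly decreases to $\pi$. Thus $\Phi>\pi$ on $(0,J)$.

A face with $n$ sides has radius at least $t_n$, with equality only if it is regular of side $2r$. A non-centered face has a half-angle at most $\pi/4$, so its radius is at least $t_4$.

If $k=3$, then $\Phi\ge3u$ on $(0,t_3)$, and $\operatorname{area}T\ge\triangle$. If $k\ge4$, every face of $T$ has radius at least $t_4$. Then $\Phi\ge ku$ on $(0,t_4)$, and
$$\operatorname{area}T\ge\square+(k-4)\int_0^{t_4}u\,d\lambda .$$
With (6), this proves (7). Equality forces $k\le4$ and $J=t_k$, so $T$ is a single regular face of side $2r$. The converse is clear.

**Part (b).** The first assertion is (a) with $r=\rho_m$.

For sharpness, cut the standard polygon $a_1b_1a_1^{-1}b_1^{-1}\cdots a_gb_ga_g^{-1}b_g^{-1}$ by diagonals into $m$ quadrilaterals and $4g-2-2m$ triangles. Make these regular of side $2\rho_m$. By Lemma 2, this gives the exceptional case.

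Now give the edges generic weights $w_e$ near $1$. In each quadrilateral, with consecutive sides $a,b,c,d$, we have $w_a+w_b\ne w_c+w_d$, because its four sides are not all glued among themselves. Add the diagonal separating $a,b$ from $c,d$, with weight the smaller of these two sums.

Set $\sinh^2(\ell_e/2)=\kappa w_e$. By the intermediate value theorem, some $\kappa$ near $\sinh^2\rho_m$ makes the area $4\pi(g-1)$. Each new diagonal has one right and one acute half-angle. All other half-angles are near $\pi/3$ or $\pi/4$. By Lemma 2 this is a Delaunay triangulation with exactly $m$ non-centered edges. Its injectivity radius tends to $\rho_m$ as the original weights tend to $1$. ∎

## 4. Cone surfaces of least area

In §§4–5 we assume
$$\varepsilon:=1/\cosh r\le 0.4.\tag{8}$$
This holds for $r\ge r_*$, since $\alpha,\beta>\varepsilon$ gives $2\pi>(12g-8)\varepsilon\ge16\varepsilon$.

An *admissible complex* is a one-vertex gluing of cyclic polygons into a closed orientable surface of genus $g$, with all edges strict and of length at least $2r$. The angle at the vertex is arbitrary. Its *radius* is the largest radius of a face, and its *excess* is its area minus $(4g-2)\triangle$. An edge is *long* if its length exceeds $2r$.

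**Lemma 3.** *If there is an admissible complex of radius $J$, there is one of least area.*

*Proof.* Adding diagonals turns an admissible complex into a triangulation with the same area and radius. Its edges are strict or flat and have length at least $2r$.

There are finitely many combinatorial types of such triangulations. For each type, the possible face radii and half-angles form a compact set. Indeed, the conditions are closed, and $\sin\phi\ge\sinh r/\sinh J$ for every half-angle $\phi$. So one such triangulation has least area.

It remains to erase its flat edges. Suppose we leave a triangle through a flat edge with half-angle $\phi$. The other two half-angles of the triangle we enter sum to $\phi$, so each is less than $\phi$. Hence the flat edges are dual to a forest. Two triangles laid side by side along a flat edge have the same circumcircle. So each tree unfolds to a cyclic polygon, with unchanged half-angles on its sides. The result is admissible. ∎

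The key step is the following concavity statement.

**Lemma 4.** *Fix $J$. Let $\phi_1,\dots,\phi_k\in(0,\pi/2)$ be variables, and define $\ell_i\ge2r$ by $\sinh(\ell_i/2)=\sinh J\sin\phi_i$. Let $m_i\in\{1,2\}$. Take finitely many cyclic triangles $T$ in which $\ell_i$ occurs as a side $2-m_i$ times in total, all other sides being constant and at least $2r$.*

*When $m_i=1$, assume that $\phi_i+\phi_i'<\pi$, where $\phi_i'$ is the half-angle of $\ell_i$ in its triangle. Then*
$$W=-2\sum_im_i\gamma(\phi_i)+\sum_T\operatorname{area}T$$
*has negative definite Hessian in $(\phi_1,\dots,\phi_k)$.*

*Proof.* We use the coordinate $y=\log\cosh(\ell/2)$ for side lengths.

First we show that the area of a triangle is concave in these coordinates. With $c_j=e^{y_j}$, the classical area formula is
$$\cos\frac{\operatorname{area}T}2=f:=\frac{c_1^2+c_2^2+c_3^2-1}{2c_1c_2c_3}.$$
For a direction $v$, put $w_j=2v_j-(v_1+v_2+v_3)$. The second derivative of $f$ in this direction is
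$$\frac{\sum c_j^2w_j^2-\bigl(\sum w_j\bigr)^2}{2c_1c_2c_3}.$$
This is nonnegative by Cauchy–Schwarz, because $c_j^2\ge3$. Since $\arccos$ is concave and decreasing on $(0,1)$, the area has negative semidefinite Hessian in $y$.

Next put $p=-2\gamma(\phi)-2\phi/\cosh J$ and $q=1+\sinh^2J\sin^2\phi=\cosh^2(\ell/2)$. Then
$$\gamma'(\phi)=-\frac{\cosh J}q,\qquad \frac{dy}{d\phi}=\frac{\sinh^2J\sin\phi\cos\phi}q,$$
and therefore
$$\frac{dp}{dy}=\frac{2\cot\phi}{\cosh J}=\frac{2\tanh h}{\sinh(\ell/2)}.$$
This decreases as $y$ increases, so $p$ is concave in $y$.

Thus $\widetilde W=\sum m_ip(\phi_i)+\sum\operatorname{area}T$ has negative semidefinite Hessian in the $y_i$. By Lemma 1(a),
$$\frac{\partial\widetilde W}{\partial y_i}=\frac{2(\tanh h_i+\tanh h_i')}{\sinh(\ell_i/2)}>0,$$
where $h_i'=h_i$ if $m_i=2$. Finally,
$$\frac{d^2y}{d\phi^2}=\frac{\sinh^2J}{q^2}\bigl(\cos2\phi-\sinh^2\tfrac\ell2\bigr)<0,$$
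because $\sinh r>1$. By the chain rule, $\widetilde W$ has negative definite Hessian in the $\phi_i$. It differs from $W$ by a linear function of the $\phi_i$. ∎

We record the geometry of a cap attached to a side with half-angle $\phi\le\pi/2$. Put
$$s=\frac{\sinh(\ell/2)}{\sinh r}=\frac{\sin\phi}{\sin\theta}.$$
The cap's half-angles $\phi',\eta,\eta$ are the angles of the Euclidean triangle with sides $s,1,1$. Hence
$$\cos\phi'=1-\tfrac{s^2}2,\qquad\cos\eta=\tfrac s2,\qquad \phi+\phi'<\pi\iff s<2\cos\tfrac\phi2\iff\phi<2\theta.\tag{9}$$

**Proposition 5.** *An admissible complex of least area among those of radius $J$ consists of equilateral triangles of side $2r$ and one of the following, with $\theta$ given by (1):*

* *a regular $n$-gon of side $2r$, with $\theta=\pi/n$;*
* *a tile $\mathsf A_n$, with $\pi/(n+1)<\theta<\pi/n$;*
* *a tile $\mathsf B_n$, with $n\ge4$ and $\theta<\pi/n$.*

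*Proof.* Let $P$ be any face of radius $J$. Recall that all such faces are centered. Small changes of length keep strict edges strict, and keep radii that are below $J$ below $J$.

*Step 1: every long edge is a side of $P$.* Otherwise, shorten that edge slightly. The face $P$ is unchanged, and by Lemma 1(b) no radius rises above $J$. The area decreases by (S1), a contradiction.

*Step 2: every face $Q\ne P$ is a triangle.* Otherwise, cut $Q$ along a diagonal, which is longer than $2r$. Shorten the diagonal slightly, keeping both pieces cyclic. By Lemma 1(c) it becomes strict at once, so the area decreases by (S1). If $Q$ had radius $J$, its half-angles were all acute, and the radii of both pieces decrease by Lemma 1(b). We obtain an admissible complex of radius $J$ and smaller area, a contradiction.

*Step 3: there is at most one long edge.* Suppose $e_1\ne e_2$ are long. Say $e_i$ occurs $m_i\in\{1,2\}$ times on $P$, with half-angle $\phi_i$. Replace these half-angles by $\phi_1+t/m_1$ and $\phi_2-t/m_2$, keeping $P$ inscribed in its circle. This changes the lengths of $e_1,e_2$ only. Deform the adjacent triangles accordingly.

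We check that the radius of the complex remains $J$ for small $|t|$. Suppose another face $Q$ has radius $J$ at $t=0$. Steps 1 and 2 apply to both $P$ and $Q$. So both are triangles, and each long edge has one side on each of them. They therefore have the same side lengths for all $t$, and $Q$ keeps radius $J$.

The complex thus stays admissible, with radius $J$, for small $t$ of either sign. By (4) and Lemma 4, its area has negative second derivative at $t=0$. This contradicts minimality.

*Conclusion.* Let $P$ have $n$ sides. If there is no long edge, $P$ is regular.

If the long edge occurs once on $P$, the face across it is a cap. By (9) its half-angle $\phi=\pi-(n-1)\theta$ in $P$ lies in $(\theta,2\theta)$. This gives $\mathsf A_n$.

If it occurs twice, the two sides are not adjacent. An orientable gluing of adjacent sides would create a vertex of valence one, which is impossible with a single vertex. This gives $\mathsf B_n$. ∎

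## 5. Comparing the tiles

In each family of tiles, $s$ is strictly decreasing in $\theta$, and $\ell$ is the only length that varies. Write $\sigma=\sinh r$. By Lemma 1(a),
$$\sigma\,\frac{d(\text{excess})}{ds}=\frac{2\tanh^2(\ell/2)}{s^2}\,(\tanh h+\tanh h').\tag{10}$$
This is positive in the interior of the parameter range. So **$A_n$ and $B_n$ are strictly decreasing in $\theta$.**

Put $\nu=\pi/\theta$ and
$$R(\theta)=3(\nu-2)\alpha-2\nu\gamma(\theta).$$
At $\theta=\pi/n$ this is the excess of the regular $n$-gon. It agrees there with each of $A_{n-1},A_n,B_n$ that is defined.

**Lemma 6.** *Assume (8).*

*(a) If $\theta\le\pi/6$, then $R>B_4$. Moreover, $\sigma(R-B_4)>0.155$ at $\theta=\pi/6$.*

*(b) If $\theta\le\pi/6$ and $n\ge5$, then $A_n>B_4$ and $B_n>B_4$ wherever these are defined.*

*(c) If $\pi/6\le\theta<\pi/5$, then $A_5>\min(B_4,B_5)$.*

*(d) $R(\pi/5)<B_4(\pi/5)$.*

*Proof.* Put $\gamma_1=\gamma(\theta)$ and $\gamma_2=\gamma(\pi/2-\theta)$. Then
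$$R-B_4=(\nu-4)(3\alpha-2\gamma_1)-4(\gamma_1-\gamma_2).\tag{11}$$
We have $\sin\gamma_1=\varepsilon\cos\theta$ and $\tan\gamma_2=\tan^2\theta\tan\gamma_1$. So for $\theta\le\pi/4$,
$$\sin(\gamma_1-\gamma_2)=\sin\gamma_1\cos\gamma_2\,(1-\tan^2\theta)\le\varepsilon\,\frac{\cos2\theta}{\cos\theta}.\tag{12}$$
Differentiating $\gamma'=-\cosh J/q$ and using $\ell/2\le J$ gives, on $(0,\pi/2)$,
$$0<\gamma''(\phi)=\frac{\tanh^4(\ell/2)}{\tanh J}\cdot\frac{\cot''\phi}{\sinh J}\le\frac{\cot''\phi}{\sinh J}.\tag{13}$$

**(a)** The number $z=\pi/2-2\theta=(\nu-4)\theta/2$ is at least $\pi/6$. Therefore
$$4\cos2\theta=4\sin z\le\frac{12z}\pi=(\nu-4)\frac{6\theta}\pi\le2(\nu-4)\sin\theta .$$
Also $\alpha\ge\varepsilon$, and $\arcsin t\le1.03\,t$ on $[0,0.4]$. So (11) and (12) give
$$R-B_4\ge(\nu-4)\,\varepsilon\,\bigl[3-2.06(\cos\theta+\tan\theta)\bigr].$$
The function $\cos\theta+\tan\theta$ is increasing and is less than $1.444$ at $\pi/6$. Hence the bracket is positive.

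At $\theta=\pi/6$, (11) and (12) give
$$\frac{R-B_4}\varepsilon\ge\frac1\varepsilon\Bigl(12\arcsin\frac\varepsilon2-4\arcsin\frac{\sqrt3\,\varepsilon}2-4\arcsin\frac\varepsilon{\sqrt3}\Bigr).$$
All nonconstant Taylor coefficients of the right side are nonpositive. So it is at least its value at $\varepsilon=0.4$, which exceeds $0.17$. Finally, $\sigma\varepsilon=\tanh r>0.916$.

**(b)** By (13), the formula for $B_n$ is concave in the real variable $n\in[4,\nu]$. At $n=\nu$ it equals $R$, which exceeds $B_4$. Hence $B_n>B_4$ for $4<n\le\nu$.

For $A_n$, fix $J$ and regard $f(\phi)=H-2\gamma(\phi)$ as a function of $\phi\in[\theta,2\theta]$. It is concave by Lemma 4 and (9). At $\phi=\theta$ the cap is equilateral, so $f(\theta)=\pi-3\alpha-2\gamma_1$. At $\phi=2\theta$ the cap has radius $J$ and half-angles $\theta,\theta,\pi-2\theta$, so $f(2\theta)=\pi-4\gamma_1$.

The tile $\mathsf A_n$ has $\phi=(1+\tau)\theta$ with $\tau=\nu-n\in[0,1]$. Substituting $f(\phi)\ge(1-\tau)f(\theta)+\tau f(2\theta)$ in (2) gives $A_n\ge R>B_4$.

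**(c)** For $\mathsf A_5$ we have $\phi=\pi-4\theta$. At $\theta=2\pi/11$, $\phi=3\pi/11$ and $1.397<s<1.398$. We split the interval at this point.

*Case 1: $\pi/6\le\theta\le2\pi/11$.* For $\mathsf A_5$, equations (3) and (9) give $\tanh h\le\cos\phi<0.655$ and $\tanh h'\le\max(0,1-s^2/2)<0.025$. Also $|s'|/s=\cot\theta+4\cot\phi<5.2$. By (10),
$$\sigma|A_5'|<\frac{2(0.68)(5.2)}{1.397}<5.07 .$$
For $\mathsf B_4$ we have $s=\cot\theta>1.55$. Since $\sigma^2\ge5.25$, this gives $\tanh^3(\ell/2)>0.89$. By (10),
$$\sigma|B_4'|=4\tanh^2\tfrac\ell2\,\tanh J\,\frac{\sin\theta}{\cos^2\theta}>4(0.89)\cdot\tfrac23>2.37 .$$
The interval has length $\pi/66$, and $A_5(\pi/6)=R(\pi/6)$. So by (a),
$$\sigma(A_5-B_4)>0.155-2.7\cdot\frac\pi{66}>0 .$$

*Case 2: $2\pi/11\le\theta<\pi/5$.* Put $\mu=(\phi+\theta)/2$ and $\delta=(\phi-\theta)/2$. By (2),
$$A_5-B_5=(H-\triangle)-2\bigl[\gamma(\theta)+\gamma(\phi)-2\gamma(\mu)\bigr].$$
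Here $1<s<1.398<\sqrt2$, the cap has radius at least $r$, and $\tanh^3r>0.769$. Integrating the cap's term in (10) gives
$$\sigma(H-\triangle)\ge\tanh^3r\int_1^s\Bigl(\frac2{t^2}-1\Bigr)dt=\tanh^3r\,(2-s)\frac{s-1}s>0.46\,\frac{s-1}s .$$
On the other hand, (13) gives
$$2\sigma\bigl[\gamma(\theta)+\gamma(\phi)-2\gamma(\mu)\bigr]\le2\sin\theta\,(\cot\theta+\cot\phi-2\cot\mu)=\frac{2\sin\delta}{\sin\mu}\cdot\frac{s-1}s .$$
The last equality uses $\sin\theta\sin\phi=\sin^2\mu-\sin^2\delta$ and $(s-1)/s=2\cos\mu\sin\delta/\sin\phi$.

Since $\mu=\pi/5+3\delta/5$, the factor $2\sin\delta/\sin\mu$ increases with $\delta\in(0,\pi/22]$. It is therefore at most $2\sin\frac\pi{22}/\sin\frac{5\pi}{22}<0.44$. Hence $A_5>B_5$.

**(d)** At $\theta=\pi/5$, (11) reads $R-B_4=3\alpha-6\gamma_1+4\gamma_2$. Convexity of $\arcsin$ gives $\gamma_1\ge\alpha\cos\theta>0.809\,\alpha$. Since $\gamma_2<\gamma_1$,
$$\frac{\gamma_2}{\gamma_1}\le\frac{\sin\gamma_2}{\sin\gamma_1}\le\frac{\tan^2\theta}{\cos\gamma_1}<\frac{0.528}{0.946}<0.56 .$$
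Thus $6\gamma_1-4\gamma_2>(3.76)(0.809)\alpha>3\alpha$. ∎

## 6. Proofs of Theorem B and Corollary C

Put $E(r)=(12g-6)\alpha-2\pi$. This is the excess of a complex of area $4\pi(g-1)$.

**The equation has a unique solution.** We have $A_3=A_4=B_4$ at $\pi/4$, and $A_4=B_5$ at $\pi/5$. So $e_r$ is continuous and strictly decreasing on $(0,\pi/3]$, with $e_r(\pi/3)=0$. By Lemma 6(b), $e_r=B_4$ on $(0,\pi/6]$.

The quadrilateral in $\mathsf B_4$ has four equal angles $\psi$, and
$$B_4=6\alpha-4\psi,\qquad\cos\psi=\tanh r\tanh\tfrac\ell2,\qquad\sinh^2J=\sinh^2r+\sinh^2\tfrac\ell2.\tag{14}$$
Hence $e_r(0+)=6\alpha-4\beta$. The inequalities $0\le E(r)<6\alpha-4\beta$ are equivalent to $r_*<r\le\rho_0$. So $\theta_g(r)$ exists, is unique, and is continuous in $r$.

**Upper bound.** Suppose $\operatorname{inj}(F,x)\ge r$, and let $J=\operatorname{cov}(F,x)$. By Lemma 2, the Delaunay tessellation is an admissible complex of radius $J$ and excess $E(r)$. Since $J\ge t_3$, equation (1) defines $\theta\in(0,\pi/3]$.

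By Lemma 3, Proposition 5 and Lemma 6(a)–(c), every admissible complex of radius $J$ has excess at least $e_r(\theta)$. Thus $e_r(\theta)\le E(r)$, that is, $\theta\ge\theta_g(r)$. This is the required bound.

If equality holds, the tessellation itself has least area, so Proposition 5 describes it. The inequalities of Lemma 6 are strict. Its tile is therefore one of $\mathsf A_3,\mathsf A_4,\mathsf B_4,\mathsf B_5$, and realizes $e_r(\theta)$. The regular cases $n=3,4,5$ are endpoints of the families $\mathsf A_3$ and $\mathsf A_4$.

**Attainment.** Take a tile realizing $e_r$ at $\theta=\theta_g(r)$. In the polygon $a_1b_1a_1^{-1}b_1^{-1}\cdots$, use a diagonal to cut off the first three sides (for $\mathsf A_3$ or $\mathsf B_4$) or the first four (for $\mathsf A_4$ or $\mathsf B_5$). Realize this piece as the tile, with $a_1$ as the edge of length $\ell$ in the $\mathsf B$ cases. Triangulate the rest, and make those triangles equilateral of side $2r$. So one-vertex gluings of the stated kind exist. There are clearly finitely many.

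Any such gluing has area $4\pi(g-1)$, so it is a smooth hyperbolic surface. If the tile is $\mathsf A_n$ at $\theta=\pi/(n+1)$, regard it as one regular face. Then every edge is strict: either both its half-angles are acute, or it is the base of the cap and (9) applies.

No face has radius greater than $J$. For the equilateral triangles this holds because $\theta\le\pi/3$. For the cap, $\sin\phi\le\sin2\theta$ gives $\cos\eta=s/2\le\cos\theta$, so $\eta\ge\theta$. Lemma 2 now gives $\operatorname{inj}(F,x)=r$ and $\operatorname{cov}(F,x)=J$.

**The range near $r_*$.** By (14), the equation $B_4=E(r)$ is equivalent to $\psi=\pi/2-\omega$, that is, to
$$\tanh(\ell/2)=\sin\omega/\tanh r .$$
If the resulting $J$ satisfies $\sinh J\ge2\sinh r$, then $\theta\le\pi/6$, where $e_r=B_4$. This proves the formula in Corollary C(4).

The function $\tanh r-\sin\omega$ vanishes at $r_*$ with positive derivative, which gives the asymptotic statement. In particular $M_g(r)\to\infty$ as $r\downarrow r_*$, so there is no bound for $r\le r_*$. This completes the proof of Theorem B. ∎

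**The rest of Corollary C.** For $n=4,5$, the quantity $R(\pi/n)-E(r)$ is the total area of a regular $n$-gon and $4g-n$ regular triangles of side $2r$, minus $4\pi(g-1)$. It is strictly increasing in $r$, and vanishes at $\rho_1$ and $r_5$ respectively.

We have $R(\pi/4)<R(\pi/5)$ because $A_4$ is decreasing. At $r=r_*$, Lemma 6(d) gives $R(\pi/5)<B_4(0+)=E(r_*)$. Hence $r_*<r_5<\rho_1$.

Since $e_r(\pi/4)=R(\pi/4)$, we have $\theta_g(r)\ge\pi/4$ exactly when $r\ge\rho_1$. This proves (1).

At $\theta=\pi/4$, formula (10) gives
$$\sigma|A_4'|=8\tanh^2r\,(\tanh h+\tanh h')>8\tanh^2r\,\tanh h=\sigma|B_4'|,$$
where $h$ and $h'$ belong to the regular quadrilateral and triangle. So $B_4<A_4$ just below $\pi/4$, locally uniformly in $r$. This proves (2).

Finally, Lemma 6(d) shows that $B_4$ is not minimal near $\theta=\pi/5$, and that $e_r(\pi/5)=R(\pi/5)$. So $\theta_g(r)-\pi/5$ has the sign of $r-r_5$. This proves (3). ∎
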